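\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\bra}{\langle}
\newcommand*{\ket}{\rangle}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\HS}{\mathcal{H}}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\PP}{\mathcal{P}}
\newcommand*{\Sp}{\mathcal{S}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\CI}{\mathcal{CI}}
\newcommand*{\KH}{\mathbb{K}}
\newcommand*{\LH}{\mathbb{L}}
\newcommand*{\cotens}{\mathbin{\Box}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

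\title[A short proof of the Baum-Connes conjecture]{A short proof of the Baum-Connes conjecture for free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voigt's theorem that free orthogonal quantum groups satisfy the strong Baum-Connes conjecture. As in the original argument, the main step is to exhibit every $SU_q(2)$-$C^*$-algebra as a $KK$-retract of an algebra induced from the maximal torus. We show that in the adjoint representation the fundamental matrix of $SU_q(2)$ is a direct sum of plane reflections, up to two unitaries which never have to be computed. The required homotopy consists in turning the axes of these reflections. The equivariant $KK$-type of the Podle\'s sphere then follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

The Baum-Connes conjecture \cite{BCH} predicts the $K$-theory of reduced crossed products by a locally compact group. Its strong form asks for a $\gamma$-element which is equal to $1$. For a torsion-free discrete group $\Gamma$, Meyer and Nest \cite{MN} showed that this holds precisely when the algebras $C_0(\Gamma) \otimes B$ generate the triangulated category $KK^\Gamma$. In this shape the conjecture makes sense for discrete quantum groups \cite{Meyer}.

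Let $n > 2$ and let $Q \in GL_n(\mathbb{C})$ satisfy $Q\overline{Q} = \pm 1$. Voigt \cite{Voigt} proved the strong conjecture for the free orthogonal quantum group $\mathbb{F}O(Q)$ of Van Daele and Wang \cite{vDW}. He deduced that $\mathbb{F}O(Q)$ is $K$-amenable and computed its $K$-theory. The purpose of this paper is to give a shorter proof of his theorem, for all such $Q$ and without using any result of \cite{Voigt}.

We keep the outline of Voigt's argument, which is reviewed in \cite{Voigtsurvey} and adapted to $U_q(2)$ in \cite{HN}, and which is the only earlier proof known to us. One passes to $SU_q(2)$ by monoidal equivalence \cite{BdRV}, and from there to the maximal torus $T$ by means of a twisted Dirac operator on the Podle\'s sphere \cite{DS}, \cite{NV}. That this operator gives a retraction is shown by a homotopy through the complementary series of the quantum Lorentz group. For the classical Lorentz groups this idea is due to Kasparov \cite{Kasparov}, and the representations involved are well known \cite{Pusz}, \cite{BR}. Our contribution consists of three changes.

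Firstly, the homotopy is obtained almost without calculation. In \cite{Voigt} it is constructed by computing twelve families of matrix coefficients, rescaling them, and checking adjointness, estimates and boundary values one at a time. A second homotopy is needed for $q < 0$. We observe that all the relevant information is carried by the reflections
$$
\begin{pmatrix} c_k & \sqrt{1 - c_k^2} \\ \sqrt{1 - c_k^2} & -c_k \end{pmatrix}, \qquad c_k = \frac{t}{q^k + q^{-k}}, \quad k \geq 1.
$$
The even half of the Dirac module corresponds to $t = 2$ and the odd half to $t = q + q^{-1}$. So we move $t$ from one value to the other, whatever the sign of $q$. Unitarity is evident along the way. All other relations are linear, and they are inherited from $t = 2$.

Secondly, the Dirac module is written down directly with coefficients. Hence we need neither braided tensor products nor $KK$-theory for the Drinfeld double.

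Thirdly, the equivalence of the Podle\'s sphere with $\mathbb{C} \oplus \mathbb{C}$ is no longer a separate ingredient. In \cite{NV} and \cite{Voigt} it rests on a continuous field joining $SU_q(2)/T$ to the classical sphere. Here the retraction shows that equivalences can be detected over $T$, where the claim is elementary.

The paper is arranged as follows. Section \ref{secprelim} lists the general facts that we use. The reflections are found in section \ref{secreg}, and the retraction is constructed in section \ref{secind}. We deduce the conjecture for the dual of $SU_q(2)$ in section \ref{secbc} and for $\mathbb{F}O(Q)$ in section \ref{secfree}. Section \ref{secapp}, on which the proof does not depend, treats torsion-freeness and recalls the applications.

As for notation, $\LH$ and $\KH$ stand for adjointable and compact operators, $\otimes$ is the minimal tensor product in the case of $C^*$-algebras, and $\odot$ is the algebraic tensor product. We use Sweedler notation for comultiplications and coactions.

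\section{Compact quantum groups and Kasparov categories} \label{secprelim}

In this section we collect standard material on equivariant $KK$-theory, for which we refer to \cite{BSKK}, \cite{BSUM} and \cite[section 4]{NV}.

Let $G$ be a compact quantum group. We write $C(G)$ for its reduced $C^*$-algebra of functions, $h$ for the Haar state, and $\mathbb{C}[G]$ for the Hopf $*$-algebra of matrix coefficients, with counit $\epsilon$ and antipode $S$. A $G$-$C^*$-algebra is a separable $C^*$-algebra $A$ with an injective coaction $\delta: A \to C(G) \otimes A$ such that $(C(G) \otimes 1)\delta(A)$ is total in $C(G) \otimes A$. The sum $\Sp(A)$ of its spectral subspaces is a dense $*$-subalgebra and a $\mathbb{C}[G]$-comodule. The map $(h \otimes \id)\delta$ is a faithful conditional expectation onto the fixed point algebra $A^G$, which contains an approximate unit of $A$.

The Kasparov category $KK^G$ is triangulated by the mapping cone triangles and has countable direct sums. A full triangulated subcategory is called localising if it is closed under countable direct sums. It is then also closed under retracts. We denote by $\T_G$ the localising subcategory generated by the algebras with trivial coaction.

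We need the universal property of $KK^G$ in the following form. A functor from $G$-$C^*$-algebras to an additive category factors uniquely through $KK^G$ if it is homotopy invariant, split exact, and inverts the inclusion $pAp \to A$ for every full invariant projection $p \in M(A)$. The canonical functor to $KK^G$ has these three properties.

\section{The regular representations of $SU_q(2)$} \label{secreg}

In this section we compare left and right multiplication on the Hilbert space of $G_q = SU_q(2)$. Throughout, $q$ is real and $0 < |q| < 1$. The basic facts on $G_q$ can be found in \cite{Woronowicz}, \cite{KS}, \cite{NT}.

The $C^*$-algebra $C(G_q)$ is nuclear, and it is universal for the condition that
$$
u = (u_{ij})_{i,j = \pm 1} = \begin{pmatrix} \alpha & -q\gamma^* \\ \gamma & \alpha^* \end{pmatrix}
$$
be unitary. We have $\Delta(u_{ij}) = \sum_k u_{ik} \otimes u_{kj}$ and $S(u_{ij}) = u_{ji}^*$, and the Haar state satisfies
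\begin{equation} \label{haar}
h(\alpha x) = q^{-2} h(x\alpha), \qquad h(\gamma x) = h(x\gamma), \qquad h(\alpha\alpha^*) = h(\gamma^*\gamma) = \frac{1}{1 + q^2}.
\end{equation}
For $z \in \mathbb{C}^\times$ let $\chi_z$ be the character of $\mathbb{C}[G_q]$ with $\chi_z(u) = \diag(z, z^{-1})$. Those with $|z| = 1$ form the maximal torus $T$. An element $x$ has right weight $m$ if $(\id \otimes \chi_z)\Delta(x) = z^m x$ for all $z \in T$, and left weights are defined symmetrically. Thus $u_{ij}$ has left weight $i$ and right weight $j$.

Let $\HS \supset \mathbb{C}[G_q]$ be the GNS-space of $h$, and let $\HS_m$ be the subspace of right weight $m$. The quantum group $G_q$ acts on $\HS$ through the unitary $W$ on $C(G_q) \otimes \HS$ given by $W(y \otimes \xi) = \xi_{(1)} y \otimes \xi_{(2)}$. The antiautomorphism $\kappa = (\id \otimes \chi_{1/q})\Delta S$ of $\mathbb{C}[G_q]$ satisfies
\begin{equation} \label{kappa}
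\kappa(\alpha) = q\alpha^*, \qquad \kappa(\alpha^*) = q^{-1}\alpha, \qquad \kappa(\gamma) = -\gamma, \qquad \kappa(\gamma^*) = -\gamma^*.
\end{equation}
In particular it turns left weight $m$ into right weight $-m$. For $x, \xi \in \mathbb{C}[G_q]$ we put
$$
\lambda(x)\xi = x\xi, \qquad \rho(x)\xi = \xi\kappa(x), \qquad \omega(x) = \lambda(x_{(1)})\rho(x_{(2)}).
$$

\begin{lemma} \label{regular}
The maps $\lambda$, $\rho$ and $\omega$ extend to $*$-representations of $C(G_q)$ on $\HS$, and $\lambda$ commutes with $\rho$. For $x \in \mathbb{C}[G_q]$ we have
\begin{gather}
W(1 \otimes \lambda(x))W^* = x_{(1)} \otimes \lambda(x_{(2)}), \qquad W(x_{(2)} \otimes \rho(x_{(1)}))W^* = 1 \otimes \rho(x), \label{covariance} \\
W(x_{(2)} \otimes \omega(x_{(1)}))W^* = x_{(1)} \otimes \omega(x_{(2)}). \label{yd}
\end{gather}
\end{lemma}

\begin{proof}
Clearly $\lambda$ and $\rho$ are commuting representations on the pre-Hilbert space $\mathbb{C}[G_q]$. By \eqref{haar} and \eqref{kappa}, the operators $\rho(\alpha^*)$ and $\rho(\gamma^*)$ are adjoint to $\rho(\alpha)$ and $\rho(\gamma)$. Hence $\rho(u)$ is unitary and $\rho$ extends. The same then holds for $\omega$.

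The first identity in \eqref{covariance} is immediate. Since $\Delta\kappa(x) = S(x_{(2)}) \otimes \kappa(x_{(1)})$ we have
$$
W(x_{(2)} y \otimes \xi\kappa(x_{(1)})) = \xi_{(1)} S(x_{(2)}) x_{(3)} y \otimes \xi_{(2)}\kappa(x_{(1)}) = \xi_{(1)} y \otimes \xi_{(2)}\kappa(x),
$$
which is the second one. Together they give \eqref{yd}.
\end{proof}

Let $V = \mathbb{C}^2$, with basis $e_+, e_-$, be the fundamental representation, regarded as the right comodule $e_j \mapsto \sum_i e_i \otimes u_{ij}$. The vector $\eta = e_+ \otimes e_- - q\, e_- \otimes e_+$ is invariant. The irreducible representation of dimension $l + 1$ is the space $V_l \subset V^{\otimes l}$ of tensors which are annihilated by $\eta^*$ in any two adjacent legs. We put $V_{-1} = 0$. An orthonormal basis of $V_l$ is given by the vectors $\xi_{a,b}$ with $a + b = l$, where $\xi_{a,b}$ is the normalisation of
$$
\sum_w q^{\inv(w)} e_{w_1} \otimes \cdots \otimes e_{w_l}.
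$$
Here $w$ runs through the words with $a$ plus signs and $b$ minus signs, and $\inv(w)$ counts the pairs $i < j$ with $w_i = +$ and $w_j = -$. The weight of $\xi_{a,b}$ is $a - b$.

Both $V \otimes V_l$ and $V_l \otimes V$ are equivalent to $V_{l+1} \oplus V_{l-1}$. We fix unitary intertwiners whose first component is the orthogonal projection onto $V_{l+1}$, and whose second component is a positive multiple of $\eta^* \otimes 1$ and of $1 \otimes \eta^*$, respectively. Let
$$
X_l, Y_l: V \otimes V_l \to V_{l+1} \oplus V_{l-1}
$$
be the first intertwiner and the second one preceded by the flip. For $-1 \leq c \leq 1$ we write
$$
\Theta(c) = \begin{pmatrix} c & \sqrt{1 - c^2} \\ \sqrt{1 - c^2} & -c \end{pmatrix}.
$$
The following lemma contains all the calculations that we need.

\begin{lemma} \label{cg}
Let $a, b \geq 1$ and $l = a + b - 1$. Then $X_l Y_l^*$ fixes $\xi_{l+1,0}$, and it acts on the plane with basis $\xi_{a,b}, \xi_{a-1,b-1}$ as the reflection
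$$
\Theta\biggl(\frac{q^a + q^b}{1 + q^{a+b}}\biggr).
$$
Moreover, as $a$ and $b$ both tend to infinity,
\begin{equation} \label{limits}
\|X_{a+b}(e_\pm \otimes \xi_{a,b}) - \xi_{a, b \mp 1}\| \to 0, \qquad \|Y_{a+b}(e_\pm \otimes \xi_{a,b}) - \xi_{a \pm 1, b}\| \to 0.
\end{equation}
\end{lemma}

\begin{proof}
Both $X_l$ and $Y_l$ send $e_+ \otimes \xi_{l,0}$ to $\xi_{l+1,0}$. Splitting off the first or the last letter of each word gives
\begin{align*}
\xi_{a,b} &= q^b x\; e_+ \otimes \xi_{a-1,b} + y\; e_- \otimes \xi_{a,b-1} \\
&= x\; \xi_{a-1,b} \otimes e_+ + q^a y\; \xi_{a,b-1} \otimes e_-
\end{align*}
with the same constants $x, y > 0$ in both lines. Taking norms we find $q^{2b}x^2 + y^2 = 1 = x^2 + q^{2a}y^2$, that is,
$$
x^2 = \frac{1 - q^{2a}}{1 - q^{2a+2b}}, \qquad y^2 = \frac{1 - q^{2b}}{1 - q^{2a+2b}}.
$$
With respect to the bases $e_+ \otimes \xi_{a-1,b},\ e_- \otimes \xi_{a,b-1}$ and $\xi_{a,b},\ \xi_{a-1,b-1}$ of the subspaces of weight $a - b$ we obtain
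$$
X_l = \begin{pmatrix} q^b x & y \\ y & -q^b x \end{pmatrix}, \qquad
Y_l = \begin{pmatrix} x & q^a y \\ -q^a y & x \end{pmatrix}.
$$
Indeed, the first rows have just been computed. The second rows are then determined by unitarity, because $(\eta^* \otimes 1)(e_+ \otimes \xi_{a-1,b})$ and $(1 \otimes \eta^*)(\xi_{a,b-1} \otimes e_-)$ are positive multiples of $\xi_{a-1,b-1}$. Both off-diagonal entries of the orthogonal matrix $X_l Y_l^*$ are equal to $xy(1 - q^{a+b}) > 0$, and its upper left entry is
$$
q^b x^2 + q^a y^2 = \frac{(q^a + q^b)(1 - q^{a+b})}{1 - q^{2a+2b}} = \frac{q^a + q^b}{1 + q^{a+b}}.
$$
Finally, \eqref{limits} holds since $x, y \to 1$ and $q^a, q^b \to 0$.
\end{proof}

We identify $\varphi \otimes \xi \in V_l^* \otimes V_l$ with the corresponding matrix coefficient. By the orthogonality relations
$$
\HS = \bigoplus_{l \geq 0} V_l^* \otimes V_l,
$$
where $V_l$ has its given inner product and $V_l^*$ has an inner product whose form is irrelevant to us. The unitary $W$ acts on the first factors, and right weights are read off from the second factors. Let
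$$
\M = \bigoplus_{l \geq 0} V_l^* \otimes (V_{l+1} \oplus V_{l-1}).
$$
The maps $X_l$ and $Y_l$, tensored with the identity of $V_l^*$, define unitaries $X, Y: V \otimes \HS \to \M$. A bounded family of operators on the spaces $V_l$ acts on each of $\HS$, $V \otimes \HS$ and $\M$ through the last tensor factor. We call operators of this kind \emph{right operators}. On $\HS$ they commute with $W$.

\begin{prop} \label{factor}
There are unitaries $L, R: \M \to V \otimes \HS$ which intertwine all right operators and satisfy
$$
\lambda(u) = LX, \qquad \rho(u)^* = RY, \qquad \omega(u) = L(XY^*)R^*.
$$
\end{prop}

\begin{proof}
Define the unitaries $L$ and $R$ by the first two equations. The third one follows since $\omega(u) = \lambda(u)\rho(u)$. Write $X_l^\pm$ and $Y_l^\pm$ for the components in $V_{l \pm 1}$. A product of matrix coefficients is a matrix coefficient of the tensor product, so for $v \in V$ and $\varphi \otimes \xi \in V_l^* \otimes V_l$ we have
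$$
\lambda(u)(v \otimes \varphi \otimes \xi) = \sum_\pm \biggl(\sum_i e_i \otimes (e_i^* \otimes \varphi)(X_l^\pm)^*\biggr) \otimes X_l^\pm(v \otimes \xi).
$$
The expression in brackets does not involve $v$ or $\xi$. Hence on $V_l^* \otimes V_{l \pm 1}$ the operator $L$ is the tensor product of a map $V_l^* \to V \otimes V_{l \pm 1}^*$ with the identity of $V_{l \pm 1}$. This proves the claim for $L$. By \eqref{kappa}, the $(i,j)$-entry of $\rho(u)^*$ is right multiplication by $q^{-i}u_{ij}$. Therefore $\rho(u)^*$ is given by the same formula, with $Y_l^\pm$ in place of $X_l^\pm$ and a factor $q^{-i}$ in the inner sum. This proves the claim for $R$.
\end{proof}

Note that $\omega$ preserves each $\HS_m$, since $XY^*$ preserves weights.

\section{Equivariant $KK$-theory for induced algebras} \label{secind}

In this section we show that every $G_q$-$C^*$-algebra is a retract of an induced one, and we apply this to the Podle\'s sphere.

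A $G_q$-$C^*$-algebra $A$ restricts to a $T$-$C^*$-algebra $\res A$, on which $z$ acts by $(\chi_z \otimes \id)\delta$. For a $T$-$C^*$-algebra $B$, the induced algebra $\ind B \subset C(G_q) \otimes B$ is the closed span of the tensors $x \otimes b$ such that the right weight of $x$ equals the weight of $b$. Its coaction is $\Delta \otimes \id$. Restriction and induction define triangulated functors between $KK^{G_q}$ and $KK^T$ which commute with direct sums \cite{NV}. The coaction of $A$ is an equivariant $*$-homomorphism $\delta: A \to \ind\res A$.

Since $C(G_q)$ is nuclear there is a $*$-homomorphism
$$
\phi: C(G_q) \otimes A \to \LH(\HS) \otimes A, \qquad \phi(x \otimes a) = (\lambda(x) \otimes 1)(\rho \otimes \id)\delta(a).
$$
We give the Hilbert $A$-module $\HS \otimes A$ the coaction $\xi \otimes a \mapsto W(a_{(-1)} \otimes \xi) \otimes a_{(0)}$. On operators this induces the map
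\begin{equation} \label{adjoint}
f \otimes a \mapsto W(a_{(-1)} \otimes f)W^* \otimes a_{(0)}, \qquad f \in \LH(\HS),\ a \in \Sp(A).
\end{equation}
So \eqref{covariance} shows that $\phi$ is equivariant for $\Delta \otimes \id$.

Let $J$ be the right operator with $J\xi_{a,b} = \xi_{a+1,b-1}$ for $b \geq 1$ and $J\xi_{a,0} = 0$. It restricts to a coisometry $\HS_0 \to \HS_2$ with kernel $\mathbb{C}1$.

\begin{lemma} \label{dirac}
The graded module $(\HS_0 \oplus \HS_2) \otimes A$, with the representation $\phi$ and the operator $\bigl(\begin{smallmatrix} 0 & J^* \\ J & 0 \end{smallmatrix}\bigr) \otimes 1$, defines a class $D_A \in KK^{G_q}(\ind\res A, A)$.
\end{lemma}

\begin{proof}
The shifts of indices in \eqref{limits} commute with $(a,b) \mapsto (a+1,b-1)$. Hence for fixed $m$ the restrictions of $JX - XJ$ and $JY - YJ$ to $V \otimes \HS_m$ are direct sums over $l$ of finite rank operators with norms tending to zero. By proposition \ref{factor}, the commutator $[J,f]$ is therefore compact on every $\HS_m$ if $f$ is an entry of $\lambda(u)$ or $\rho(u)^*$. These entries shift right weights by $\pm 1$. So by the Leibniz rule the same holds for $f = \lambda(x)\rho(y)$ with $x, y \in \mathbb{C}[G_q]$.

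Let $x \in \mathbb{C}[G_q]$ have right weight $k$ and let $a \in \Sp(A)$ have weight $k$. Such tensors $x \otimes a$ span a dense subspace of $\ind\res A$. In the finite sum
$$
\phi(x \otimes a) = \lambda(x)\rho(a_{(-1)}) \otimes a_{(0)}
$$
the elements $a_{(-1)}$ can be taken of left weight $k$. Thus $\phi(x \otimes a)$ preserves each $\HS_m \otimes A$, and there its commutator with $J \otimes 1$ is compact. Finally, $J$ is invariant, $JJ^* = 1$ on $\HS_2$, and $1 - J^*J$ has rank one on $\HS_0$. As $\phi$ takes values in $\LH(\HS) \otimes A$, the remaining conditions for a Kasparov module follow.
\end{proof}

We come to the homotopy. Put $\nu_k = q^k + q^{-k}$ and let $I$ be the closed interval with endpoints $2$ and $\nu_1$. The numbers $|\nu_k|$ increase to infinity and $|\nu_1| > 2$. In particular $|t| \leq |\nu_k|$ for $t \in I$ and $k \geq 1$.

\begin{lemma} \label{homotopy}
There are $*$-representations $\omega_t$ of $C(G_q)$ on $\HS_0$ for $t \in I$, all satisfying \eqref{yd}, with the following properties.
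\begin{itemize}
\item[a)] $\omega_2$ is the restriction of $\omega$, and $t \mapsto \omega_t(x) - \omega_2(x)$ is a norm continuous path of compact operators for every $x \in C(G_q)$.
\item[b)] $J\omega_{\nu_1}(x) = \omega(x)J$ and $\omega_{\nu_1}(x)1 = \epsilon(x)1$ for every $x \in C(G_q)$.
\end{itemize}
\end{lemma}

\begin{proof}
The subspace of weight zero in $\M$ is $\M_0 = \bigoplus_{k \geq 1} V_{2k-1}^* \otimes \mathbb{C}^2$, where the $k$-th plane has the basis $\xi_{k,k}, \xi_{k-1,k-1}$. We define unitaries on $\M_0$ and on $V \otimes \HS_0$ by
$$
\Theta_t = \bigoplus_{k \geq 1} 1 \otimes \Theta(t/\nu_k), \qquad U_t = L\Theta_t R^*.
$$
Lemma \ref{cg} with $a = b = k$ says that $\Theta_2$ is the restriction of $XY^*$. Hence $U_2$ is the restriction of $\omega(u)$.

Let $p_k$ be the right operator given by the projection onto $\xi_{k,k}$. These projections sum to $1$ on $\HS_0$. Since $L$ and $R$ intertwine them, we have
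\begin{equation} \label{schur}
p_j U_t p_k = s_{jk}\, p_j U_2 p_k \qquad (j, k \geq 0),
\end{equation}
where $(s_{jk})$ is the real symmetric tridiagonal matrix with
$$
s_{kk} = \frac{t}{2}, \qquad s_{k,k-1} = s_{k-1,k} = \biggl(\frac{\nu_k^2 - t^2}{\nu_k^2 - 4}\biggr)^{1/2}.
$$
The entries of $U = U_2$ satisfy $U_{--} = U_{++}^*$ and $U_{+-} = -qU_{-+}^*$. Compressing these equations by $p_j$ and $p_k$, we see from \eqref{schur} that they also hold for $U = U_t$. Since $U_t$ is unitary, there is a $*$-representation $\omega_t$ with $\omega_t(u) = U_t$. For $x$ an entry of $u$, relation \eqref{yd} is linear in the entries of $U_t$, and $W$ commutes with each $1 \otimes p_k$. So this relation passes from $\omega_2$ to $\omega_t$ in the same way. Both sides of it are multiplicative in $x$, hence it holds for all $x \in \mathbb{C}[G_q]$.

As $k \to \infty$ the matrices $\Theta(t/\nu_k)$ converge to $\Theta(0)$ uniformly in $t$. Thus $U_t - U_2$ is compact and depends continuously on $t$, which proves a).

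Next we claim that $J\Theta_{\nu_1} = XY^*J$ on $\M_0$. On the $k$-th summand with $k \geq 2$ this is lemma \ref{cg} for $a = k + 1$ and $b = k - 1$. For $k = 1$ it holds because $\Theta(1) = \diag(1,-1)$, while $J\xi_{0,0} = 0$ and $J\xi_{1,1} = \xi_{2,0}$ is fixed by $X_1Y_1^*$. This gives the first part of b). Consequently $\omega_{\nu_1}$ acts by a character on the kernel $\mathbb{C}1$ of $J$. By \eqref{schur} and \eqref{haar} its value at $\alpha$ is
$$
\frac{\nu_1}{2}\bra 1, \omega(\alpha)1 \ket = \frac{\nu_1}{2}\, h(q\alpha\alpha^* + q\gamma^*\gamma) = 1.
$$
Hence this character is $\epsilon$.
\end{proof}

\begin{theorem} \label{retract}
For every $G_q$-$C^*$-algebra $A$ we have $\delta^*(D_A) = \id$ in $KK^{G_q}(A,A)$. In particular, $A$ is a retract of $\ind\res A$ in $KK^{G_q}$.
\end{theorem}

\begin{proof}
The class $\delta^*(D_A)$ is given by the module and operator of lemma \ref{dirac}, with $A$ acting by $\phi\delta = (\omega \otimes \id)\delta$. On the even part replace this action by $(\omega_t \otimes \id)\delta$ for $t \in I$. These representations are equivariant by \eqref{yd} and \eqref{adjoint}. By lemma \ref{homotopy} a) they differ from the original one by a continuous path in $\KH(\HS_0) \otimes A$ for each $a \in A$. So we obtain a homotopy of equivariant Kasparov modules. By lemma \ref{homotopy} b), the module at $t = \nu_1$ is the direct sum of the identity bimodule $\mathbb{C}1 \otimes A$ and a degenerate module.
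\end{proof}

The standard Podle\'s sphere is the algebra $C(G_q/T) = \ind\mathbb{C}$ of elements of right weight zero. It is generated by $1$, $\gamma^*\gamma$ and $\alpha^*\gamma$. Let $\sigma$ be the representation of $C(G_q)$ on $\ell^2(\mathbb{N})$, with basis $v_0, v_1, \dots$, given by
$$
\sigma(\alpha)v_k = (1 - q^{2k})^{1/2} v_{k-1}, \qquad \sigma(\gamma)v_k = q^k v_k.
$$
It is well known that $\sigma$ maps $C(G_q/T)$ isomorphically onto $\KH(\ell^2(\mathbb{N})) + \mathbb{C}1$, see \cite{Podles}.

\begin{prop} \label{sphere}
If $B$ carries the trivial coaction, then $C(G_q/T) \otimes B$ is isomorphic to $B \oplus B$ in $KK^{G_q}$.
\end{prop}

\begin{proof}
Write $Z = C(G_q/T)$ and let $e \in Z$ correspond to the projection onto $v_0$. Under $\sigma$ the action of $T$ on $Z$ is conjugation by $\diag(z^{-2k})$. By split exactness and stability, the modules $Z$ and $eZ$ therefore define an isomorphism $\mathbb{C} \oplus \mathbb{C} \to Z$ in $KK^T$.

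Let $\E \subset C(G_q)$ be the space of elements of right weight $-1$. It is a $G_q$-equivariant Hilbert $Z$-module with inner product $x^*y$. Since $\alpha\alpha^* = 1 - q^2\gamma\gamma^*$ is invertible we can form the elements
$$
s = \alpha^*(\alpha\alpha^*)^{-1/2}, \qquad r = e\gamma^*
$$
of $\E$. They have left weights $-1$ and $1$. Applying $\sigma$ we see that $s^*s = 1$, $ss^* = 1 - e$ and $r^*r = rr^* = e$. Hence $(x,y) \mapsto sx + ry$ is a unitary $Z \oplus eZ \to \E$. So $\E$ is finitely generated projective, and
$$
[\E] = z^{-1}[Z] + z[eZ]
$$
in the module $KK^T(\mathbb{C}, Z)$ over $R(T) = \mathbb{Z}[z,z^{-1}]$. As $z$ is a unit, the modules $Z$ and $\E$ also define an isomorphism $\mathbb{C} \oplus \mathbb{C} \to Z$ in $KK^T$.

Tensoring these two modules with $B$ gives a morphism $B \oplus B \to Z \otimes B$ in $KK^{G_q}$ whose cone $N$ satisfies $\res N \cong 0$. By theorem \ref{retract} the object $N$ is a retract of $\ind\res N \cong 0$. Hence $N \cong 0$ and the morphism is invertible.
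\end{proof}

\section{The strong Baum-Connes conjecture and the dual of $SU_q(2)$} \label{secbc}

In this section we state the conjecture, following \cite{MN} and \cite{Meyer}, and verify it for the dual of $G_q$.

\begin{definition} \label{defbc}
Let $\Gamma$ be a discrete quantum group. Let $\bra \CI \ket$ be the localising subcategory of $KK^\Gamma$ generated by the algebras $C_0(\Gamma) \otimes B$, where $B$ is a separable $C^*$-algebra and $\Gamma$ acts by translation on the first factor. We say that $\Gamma$ satisfies the strong Baum-Connes conjecture if $\bra \CI \ket = KK^\Gamma$.
\end{definition}

This formulation is intended for torsion-free quantum groups, a point to which we return in section \ref{secapp}. Let $G$ be the compact dual of $\Gamma$. By Baaj-Skandalis duality \cite{BSUM}, \cite{NV}, the reduced crossed product is an equivalence of triangulated categories $KK^G \to KK^\Gamma$, and it takes a trivial $G$-$C^*$-algebra $B$ to $C_0(\Gamma) \otimes B$. Hence the conjecture for $\Gamma$ is equivalent to the equality $\T_G = KK^G$. The classical case $\Gamma = \mathbb{Z}$, see \cite{MN}, thus gives $\T_T = KK^T$.

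\begin{theorem} \label{bcsuq2}
For $0 < |q| < 1$ we have $\T_{G_q} = KK^{G_q}$.
\end{theorem}

\begin{proof}
The objects $B \in KK^T$ with $\ind B \in \T_{G_q}$ form a localising subcategory. If $T$ acts trivially on $B$, then $\ind B = C(G_q/T) \otimes B$ lies in $\T_{G_q}$ by proposition \ref{sphere}. Since $\T_T = KK^T$, all induced algebras lie in $\T_{G_q}$. By theorem \ref{retract} every object of $KK^{G_q}$ is a retract of one of them.
\end{proof}

\section{Monoidal equivalence and free orthogonal quantum groups} \label{secfree}

In this section we transport theorem \ref{bcsuq2} along a monoidal equivalence. The correspondence between actions is due to De Rijdt and Vander Vennet \cite{dRV}, and its extension to $KK$-theory is due to Voigt \cite{Voigt}. We derive the part that we need from the universal property.

Let $n > 2$ and let $Q \in GL_n(\mathbb{C})$ satisfy $Q\overline{Q} = \pm 1$. By definition, $\mathbb{F}O(Q)$ is dual to the universal compact quantum group $G$ with a unitary $n$-dimensional representation $v$ such that $v = Q\overline{v}Q^{-1}$. Reversing the comultiplication of $G$ only replaces $Q$ by $(Q^*)^{-1}$, so conventions for the dual play no role. Since $|\det Q| = 1$ we have $\tr(Q^*Q) \geq n > 2$. Hence there is a real number $q$ with
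$$
0 < |q| < 1, \qquad |q| + |q|^{-1} = \tr(Q^*Q), \qquad Q\overline{Q} = -\sgn(q).
$$
Bichon, De Rijdt and Vaes \cite[sections 3 and 5]{BdRV} proved that $G$ and $G_q$ are monoidally equivalent. We use this in the following form, for whose algebraic part see also \cite{Schauenburg}. The symbol $\Box$ denotes the cotensor product.

\begin{theorem} \label{galois}
There are a unital $\mathbb{C}[G]$-$\mathbb{C}[G_q]$-bicomodule $*$-algebra $\PP$ and a unital $\mathbb{C}[G_q]$-$\mathbb{C}[G]$-bicomodule $*$-algebra $\PP'$ with the following properties.
\begin{itemize}
\item[a)] $\PP \cotens \PP' \cong \mathbb{C}[G]$ and $\PP' \cotens \PP \cong \mathbb{C}[G_q]$ as bicomodule $*$-algebras. The functors $\PP \cotens -$ and $\PP' \cotens -$ are mutually inverse monoidal equivalences between the categories of left comodules, with monoidal structure given by multiplication.
\item[b)] All four coactions are ergodic and have finite dimensional spectral subspaces. The completions $P$ and $P'$ in the GNS-representations of the faithful invariant states are a $G$-$C^*$-algebra and a $G_q$-$C^*$-algebra, respectively.
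\end{itemize}
\end{theorem}

For a $G_q$-$C^*$-algebra $A$ let $\Phi(A)$ be the closure of $\PP \cotens \Sp(A)$ in $P \otimes A$. It is a $G$-$C^*$-algebra which depends functorially on $A$. In the same way $\PP'$ gives a functor $\Phi'$ in the opposite direction.

\begin{prop} \label{transfer}
The functor $\Phi$ induces an essentially surjective triangulated functor $KK^{G_q} \to KK^G$ which preserves countable direct sums and algebras with trivial coaction.
\end{prop}

\begin{proof}
Let $\PP_\pi$ be a spectral subspace of $\PP$ for $G$. As it is finite dimensional, the averaging map
$$
x \otimes a \mapsto x_{(0)} \otimes (h \otimes \id)\bigl((S(x_{(1)}) \otimes 1)\delta(a)\bigr)
$$
is a bounded projection of $\PP_\pi \odot A$ onto $\PP_\pi \cotens \Sp(A)$. In particular the latter space is closed, so that $\Sp(\Phi(A)) = \PP \cotens \Sp(A)$. The formula also shows that $\Phi$ commutes with direct sums, and that $\Phi(A \otimes B) = \Phi(A) \otimes B$ if $B$ has the trivial coaction. Since $\Phi(\mathbb{C}) = \mathbb{C}$ we get $\Phi(B) = B$ for such $B$.

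By theorem \ref{galois} a) there is a natural isomorphism $\Sp(\Phi'\Phi(A)) \cong \Sp(A)$ of comodule $*$-algebras. It is isometric. Indeed, the conditional expectation $E$ onto the fixed point $C^*$-algebra is faithful, and therefore
$$
\|a\|^2 = \sup\{\|E(b^*a^*ab)\| : b \in \Sp(A),\ \|E(b^*b)\| \leq 1\}.
$$
Thus $\Phi'\Phi \cong \id$, and likewise $\Phi\Phi' \cong \id$. Being an equivalence of categories, $\Phi$ preserves kernels and pullbacks. As it commutes with $- \otimes B$, it preserves homotopies, suspensions, mapping cones and split extensions.

Let $p \in M(A)$ be a full invariant projection. Then $\Phi(pAp)$ is the corner of $\Phi(A)$ defined by $1 \otimes p$. An exact monoidal functor preserves the image of the comodule map $a \otimes b \mapsto apb$, so
$$
(\PP \cotens \Sp(A))(1 \otimes p)(\PP \cotens \Sp(A)) = \PP \cotens (\Sp(A)\,p\,\Sp(A)).
$$
The right hand side contains $1 \otimes E(\Sp(A)\,p\,\Sp(A))$. This is dense in $1 \otimes A^{G_q}$, which contains an approximate unit of $\Phi(A)$. Hence the corner is full.

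By the universal property $\Phi$ descends to the Kasparov categories. The properties established above show that the resulting functor is as claimed.
\end{proof}

We can now prove the main result.

\begin{theorem}[Voigt] \label{main}
For every $n > 2$ and every $Q \in GL_n(\mathbb{C})$ with $Q\overline{Q} = \pm 1$, the strong Baum-Connes conjecture holds for $\mathbb{F}O(Q)$.
\end{theorem}

\begin{proof}
By proposition \ref{transfer} the objects $A$ with $\Phi(A) \in \T_G$ form a localising subcategory of $KK^{G_q}$ which contains the algebras with trivial coaction. It is all of $KK^{G_q}$ by theorem \ref{bcsuq2}. Since $\Phi$ is essentially surjective we conclude that $\T_G = KK^G$.
\end{proof}

\section{Torsion-freeness and applications} \label{secapp}

In this section we check that $\mathbb{F}O(Q)$ belongs to the class for which definition \ref{defbc} was designed. A discrete quantum group with dual $G$ is torsion-free in the sense of \cite{Meyer} if every finite dimensional $G$-$C^*$-algebra is a direct sum of algebras equivariantly Morita equivalent to $\mathbb{C}$. For $\mathbb{F}O(Q)$ this was shown in \cite{Voigt}. We include a counting argument in the spirit of Arano and De Commer \cite{AD}. It uses only Banica's theorem \cite{Banica} that the irreducible representations $V_l$, $l \geq 0$, of $G$ are self-conjugate and obey the fusion rules of $SU(2)$.

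\begin{prop}
The quantum group $\mathbb{F}O(Q)$ is torsion-free.
\end{prop}

\begin{proof}
Let $A \neq 0$ be a finite dimensional $G$-$C^*$-algebra. We work in the semisimple category of finite dimensional equivariant Hilbert $A$-modules. If such a module $\E$ is isomorphic to $\bigoplus_j V_{l_j}$ as a comodule, put $d(\E) = \sum_j (l_j + 1)$ and $w(\E) = \max_j l_j$. Tensoring with $V_1$ doubles $d$ and raises $w$ by one. If $\E$ is simple and $N$ is a nonzero summand of $V_1 \otimes \E$, then $\E$ is a summand of $V_1 \otimes N$ by Frobenius reciprocity, so $d(N) \geq d(\E)/2$.

Choose $\E_0 \neq 0$ with minimal $d$, and choose simple summands $\E_{k+1} \subset V_1 \otimes \E_k$ with $w(\E_{k+1}) = w(\E_k) + 1$. Setting $\E_{-1} = 0$ we can write
$$
V_1 \otimes \E_k \cong \E_{k-1} \oplus \E_{k+1} \oplus N_k.
$$
The sequence $d_k = d(\E_k)$ is concave and unbounded, hence strictly increasing. Therefore $d(N_k) < d_k - d_{k-1}$. This bound equals $d_0$ for $k = 0$ and is at most $d_k/2$ for $k \geq 1$. In either case $N_k = 0$.

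The fusion rules now give $V_k \otimes \E_0 \cong \E_k$. The multiplicity of $V_k$ in $\KH(\E_0)$ is $\dim\Mor(V_k \otimes \E_0, \E_0)$, so $\KH(\E_0) = \mathbb{C}$. Thus $\E_0$ is an equivariant Morita equivalence between $\mathbb{C}$ and a direct summand of $A$. The claim follows by induction on $\dim A$.
\end{proof}

The applications in \cite[section 9]{Voigt} are deduced from the statement of theorem \ref{main}, and we have nothing to add to their derivation. They include the $K$-amenability of $\mathbb{F}O(Q)$, the fact that both $K$-groups of its full and reduced $C^*$-algebras are isomorphic to $\mathbb{Z}$, and the absence of nontrivial idempotents in the reduced $C^*$-algebra for $Q = 1$.

\end{document}
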